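\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Screening and Echo Effects in the Microstrip-SQUID Amplifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gain of a dc SQUID coupled to a microstrip resonator is derived with all line modes and all Josephson harmonics retained. The error is proved to be of the order of the ratio of the resonator frequency to the Josephson frequency. Contrary to an earlier conclusion, the renormalization of the SQUID inductance does not vanish when this ratio is small: it is at least as strong as for a short-circuited lumped coil. Delayed echoes of the Josephson oscillation renormalize the gain a second time, by a factor that oscillates with the Josephson frequency and need not have a limit. The denominator of the gain also decides the linear stability of the amplifier. It is shown that a tapered coupling removes the echo factor.
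\end{abstract}

\section{Introduction}

The dc SQUID combines very low dissipation with noise close to the quantum limit, which makes it a natural first stage for weak radio-frequency signals. In the microstrip amplifier of M\"uck and coworkers \cite{muc}, the input coil and the washer form a resonant line. Amplifiers of this type are used in axion searches \cite{admx,rades}.

The input circuit loads the SQUID both at the signal frequency, $\omega$, and at the Josephson frequency, $\omega_J$. The resulting screening was noticed by Zimmerman \cite{zim}. Martinis and Clarke \cite{mar} expressed the gain of a lumped amplifier through a ``reduced'' SQUID of smaller inductance, and argued that parasitic capacitance can restore the bare parameters. Hilbert and Clarke \cite{hil} observed such a trend at high bias. Berman, Chumak, and Tsifrinovich \cite{bct} carried this idea over to the microstrip. They estimated that the coupling to the $n$th mode falls as $1/n$, and concluded that for $\omega_J\gg\omega$ the gain is determined by the transfer functions, $V_\Phi$ and $J_\Phi$, of the bare SQUID.

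Frequency-dependent loop impedances are familiar from other work. Enpuku and coworkers obtained them for distributed coils and washers and simulated the dc characteristics \cite{enp1,enp2}. Sinha, Sinha, and Tarte \cite{sin} treated the dc characteristics analytically with one Josephson harmonic. Coil resonances are known to distort these characteristics and are often damped deliberately \cite{hub}. The gain has been simulated with a one-mode input circuit \cite{ber}, and calculated by truncated harmonic balance with no input circuit \cite{kam}. We know of no gain formula for the distributed circuit with a controlled error.

Here we derive such a formula, Eq.~(\ref{gain}). It differs from that of Ref.~\cite{bct} in two ways, and neither difference disappears as $\omega_J/\omega\to\infty$. First, the transfer functions are those of a reduced SQUID. Second, the denominator contains terms due to the Josephson radiation that returns to the loop after crossing the line. These terms are absent from the lumped theory \cite{mar} as well. Their mechanism, a weak feedback with a long delay, is known for lasers \cite{lan} and for general self-sustained oscillators \cite{gol}.

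\section{Transmission-line response}

Consider a line, $0<x<\Lambda$, with inductance $l$ and capacitance $c$ per unit length. Its impedance is $Z_0=\sqrt{l/c}$, and its transit time is $\tau=\Lambda\sqrt{lc}=\pi/\omega_1$, where $\omega_1$ is the fundamental frequency. The SQUID loop has the inductance $L_J$ and carries the circulating current $J$. It is coupled to the line current, $I_i(x)$, by a mutual inductance $m(x)$ per unit length. We allow any real function $m\not\equiv0$ of bounded variation. This is the continuum form of the ladder circuit of Ref.~\cite{bct}.

The magnetic energy is $\frac12L_rJ^2+\frac l2\int(I_i+mJ/l)^2dx$, where
\begin{equation}\label{Lr}
L_r=L_J-\Delta L,\qquad \Delta L=\frac1l\int_0^\Lambda m^2dx .
\end{equation}
We take this energy to be positive definite, so that $L_r>0$.

The end $x=\Lambda$ is open. The end $x=0$ is shunted by a resistance $R$ and is driven by the voltage $V_i$ through a resistance $R_i$ and a capacitance $C_i$. All three values are positive and finite. For the time dependence $e^{st}$, put
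\[
p=s\tau,\quad Z_s=R_i+\frac1{sC_i},\quad y=\frac{Z_0}R+\frac{Z_0}{Z_s},\quad \rho=\frac{1-y}{1+y}.
\]
If the line voltage is written as $sU(x)$, the telegraph equations are
\begin{equation}\label{tel}
\partial_xU=-lI_i-mJ,\qquad \partial_xI_i=-cs^2U,
\end{equation}
with $I_i(\Lambda)=0$ and $I_i(0)=V_i/Z_s-syU(0)/Z_0$.

Let $\xi=x/\Lambda$, and extend $m$ by zero outside the line. The measure $dm$ then includes the jumps at the two ends, and $\int dm=0$. Multiplying the second equation in (\ref{tel}) by a test function, $\psi(\xi)$, and integrating by parts, we obtain
\begin{equation}\label{weak}
\int_0^1(U'\psi'+p^2U\psi)\,d\xi+pyU(0)\psi(0)=\Lambda J\int\psi\,dm+\frac{l\Lambda V_i}{Z_s}\psi(0).
\end{equation}
The Green's function of the left-hand side is built from the solutions $e^{p\xi}+\rho e^{-p\xi}$ and $e^{-p\xi}+e^{-p(2-\xi)}$:
\begin{equation}\label{G}
G(\xi,\xi')=\frac{e^{-p|\xi-\xi'|}+\rho e^{-p(\xi+\xi')}+e^{-p(2-\xi-\xi')}+\rho e^{-p(2-|\xi-\xi'|)}}{2p\,(1-\rho e^{-2p})}.
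\end{equation}
By the first equation in (\ref{tel}), the line sends into the loop the flux $\int mI_i\,dx=l^{-1}\int U\,dm-J\Delta L$. The flux produced by $J$ and $V_i$ together is therefore exactly $L(p)J+T(p)V_i$, where
\begin{equation}\label{L}
L(p)=L_r+\Delta L\,S(p),\qquad S(p)=\frac{\iint G\,dm\,dm}{\int_0^1m^2d\xi},
\end{equation}
and $T(p)=(\Lambda/Z_s)\int G(\xi,0)\,dm(\xi)$.

\section{Loop inductance of the amplifier}

The normalized load is $y=Z_0/R+(Z_0/R_i)\,p/(p+\tau/R_iC_i)$. For ${\rm Re}\,p\ge0$, it stays in a compact part of the half-plane ${\rm Re}\,y>0$. Hence there is a $\gamma>0$ such that $|\rho e^{-2p}|$ is bounded by a constant less than one for ${\rm Re}\,p\ge-\gamma$. In this region, $pG$ is analytic and bounded.

At $p=0$, the function $pG$ does not depend on $\xi$ or $\xi'$. Since $\int dm=0$, neither $S$ nor $U$ has a pole there. For $V_i=0$, the current $I_i=cs^2\int_x^\Lambda U\,dx'$ thus vanishes as $s\to0$, which gives $L(0)=L_J$. Using Cauchy's estimate for the derivative, we arrive at
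\begin{equation}\label{bound}
S(0)=1,\qquad |S(p)|+|S'(p)|\le\frac K{1+|p|}\quad({\rm Re}\,p\ge0),
\end{equation}
where $K$ is a constant of the input circuit.

It follows that the loop inductance at the Josephson frequency is $L_r+O(\omega_1/\omega_J)$, even when $\omega_J$ coincides with a resonance of the line. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Delta L\ge\frac{M^2}{l\Lambda},\qquad M=\int_0^\Lambda m\,dx .
\end{equation}
The right-hand side is the screening by a short-circuited lumped coil with the same total inductances. No choice of $c$, $R$, $R_i$, or $C_i$ changes $\Delta L$.

For uniform coupling, $dm$ consists of the two end jumps only, and Eq.~(\ref{G}) gives
\begin{equation}\label{N}
S=\frac{N(e^{-p})}p,\qquad N(z)=\frac{3+\rho-4(1+\rho)z+(1+3\rho)z^2}{2(1-\rho z^2)},
\end{equation}
\[
T=\frac{M(1+\rho)(1-e^{-p})^2}{2pZ_s(1-\rho e^{-2p})}.
\]
The case of two open ends, $\rho=1$, shows what the estimate of Ref.~\cite{bct} misses. Then $S=(2/p)\tanh(p/2)$, and its partial fractions give
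\begin{equation}\label{modes}
L(i\omega\tau)=L_J-\Delta L\sum_{n\ {\rm odd}}\frac8{\pi^2n^2}\,\frac{\omega^2}{\omega^2-n^2\omega_1^2}.
\end{equation}
The modes near $\omega_J$ are indeed weakly coupled. However, every mode far below $\omega_J$ acts as an inductor short-circuited by its own capacitance. The fundamental mode alone supplies the fraction $8/\pi^2$ of the full screening.

\section{Equations of motion and the running state}

In this Section, we show that the running state of the coupled system is close to that of the reduced SQUID, whose inductance is $L_r$. Here and in Section 5, the line enters only through the analyticity of $S$ and Eq.~(\ref{bound}).

The two junctions are identical, with critical current $I_c$, shunt resistance $R_J$, and capacitance $C_J$. Their phases are $\delta_{1,2}=\theta\pm\varphi$. The bias current is $I$, the bias flux is $\Phi$, and noise is neglected. We measure currents in units of $I/2$, voltages in $IR_J/2$, fluxes in $\Phi_0/\pi$, and time in $1/\omega_0$, where $\Phi_0=h/2e$ and $\omega_0=\pi IR_J/\Phi_0$. Put
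\[
\mu=\frac{2I_c}I,\quad \kappa=\omega_0R_JC_J,\quad \beta=\frac{\pi IL_r}{2\Phi_0},\quad \lambda=\frac{\pi I\Delta L}{2\Phi_0},\quad \epsilon=\frac1{\omega_0\tau}.
\]
With $j=2J/I$, the usual SQUID equations become
\begin{equation}\label{sq}
\begin{gathered}
\kappa\ddot\theta+\dot\theta+\mu\cos\varphi\sin\theta=1,\qquad
\kappa\ddot\varphi+\dot\varphi+\mu\sin\varphi\cos\theta=-j,\\
\varphi=\chi+\beta j,
\end{gathered}
\end{equation}
\begin{equation}\label{chi}
\chi=f+\chi_{in}+\lambda\,S(\epsilon^{-1}\partial_t)\,j .
\end{equation}
Here $f=\pi\Phi/\Phi_0$, $\chi_{in}=\pi TV_i/\Phi_0$, and the output voltage is $\dot\theta$.

The limit of high Josephson frequency is taken by increasing $R_J$ at constant $R_J^2C_J$, with everything else fixed. Only $\epsilon$ changes in this process. The constants in the symbols $O(\cdot)$ may depend on the fixed parameters.

We write Eqs.~(\ref{sq}) as $\dot{\bf u}={\bf F}({\bf u})+{\bf e}\chi$ and $j=(\varphi-\chi)/\beta$, with a constant vector ${\bf e}$. The state is ${\bf u}=(\theta,\varphi,\dot\theta,\dot\varphi)$, or ${\bf u}=(\theta,\varphi)$ if $\kappa=0$. In a running state, ${\bf u}$ depends on $\vartheta=\Omega t$ and is $2\pi$-periodic, except that $\theta$ advances by $2\pi$. From now on, a prime on such a function means $\partial=d/d\vartheta$, and $\langle\cdot\rangle$ is the average over $\vartheta$. A subscript $k$ on a periodic function denotes the coefficient of $e^{ik\vartheta}$.

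The reduced SQUID is described by Eqs.~(\ref{sq}) with constant $\chi$. Our first assumption is that, at a flux $\chi_r$ satisfying
\begin{equation}\label{work}
\chi_r=f+\lambda\langle j^r\rangle,
\end{equation}
it has a stable running state, ${\bf u}^r$, with frequency $\Omega_r$ and current $j^r$. By this we mean that the Floquet multiplier $1$ is simple and that the other multipliers lie inside the unit circle.

Let ${\cal A}_r=\Omega_r\partial-D{\bf F}({\bf u}^r)$. The kernel of this operator is spanned by ${\bf u}^{r\prime}$, whose $\theta$-component has average one. Since the multiplier is simple, ${\bf u}^{r\prime}$ is not in the range. Therefore, for every periodic flux $\zeta\in L^2$, the problem
\begin{equation}\label{bord}
{\cal A}_r{\bf w}+\nu\,{\bf u}^{r\prime}={\bf e}\zeta,\qquad \langle w_\theta\rangle=0,\qquad h=(w_\varphi-\zeta)/\beta
\end{equation}
has a unique solution with periodic ${\bf w}\in H^1$, and this solution depends boundedly on $\zeta$. The same holds for any right-hand side in $L^2$. The shifts of the frequency and of the mean current define two square-summable sequences, $a_k$ and $b_k$:
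\begin{equation}\label{ab}
\nu=\sum_ka_k\zeta_k,\qquad \langle h\rangle=\sum_kb_k\zeta_k .
\end{equation}
These coefficients belong to the reduced SQUID alone. For $k=0$, they are its static transfer functions:
\[
V_\Phi^r=\omega_0a_0/2,\qquad \Delta L\,J_\Phi^r=\lambda b_0 .
\]
Our second assumption is $\lambda b_0\ne1$. Both assumptions are verified for large bias in Section 6.

It is convenient to label the running states of the coupled system by
\[
P=\omega_J\tau=\pi\omega_J/\omega_1=\Omega/\epsilon .
\]
For $V_i=0$, they satisfy
\begin{equation}\label{steady}
\Omega{\bf u}'={\bf F}({\bf u})+{\bf e}\chi,\qquad \chi=f+\lambda S(P\partial)j,
\end{equation}
where $S(P\partial)$ multiplies the $k$th harmonic by $S(ikP)$. By Eq.~(\ref{bound}), this operator differs from the average, $\langle\cdot\rangle$, by at most $K/P$ in the $L^2$ operator norm, and it is continuous in $P$.

If $S(P\partial)$ is replaced by the average, Eqs.~(\ref{steady}) are solved by $({\bf u}^r,\Omega_r,\chi_r)$. Regard them as a smooth equation for $({\bf u}-{\bf u}^r,\Omega,\chi)\in H^1\times\mathbb R\times L^2$, with $\langle\theta-\theta^r\rangle=0$. Its derivative at this solution is
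\[
({\bf w},\nu,\zeta)\mapsto\big({\cal A}_r{\bf w}+\nu{\bf u}^{r\prime}-{\bf e}\zeta,\ \zeta-\lambda\langle h\rangle\big).
\]
This map is invertible. Its second component fixes the oscillating part of $\zeta$, and its first gives ${\bf w}$ and $\nu$ in terms of $\zeta$. The remaining equation for $\zeta_0$ has the nonzero coefficient $1-\lambda b_0$.

The implicit function theorem now gives, for each large $P$, a locally unique running state. It is continuous in $P$ and satisfies
\begin{equation}\label{close}
\|{\bf u}-{\bf u}^r\|_{H^1}+|\Omega-\Omega_r|+\|j-j^r\|_{L^2}=O(1/P).
\end{equation}
The corresponding value $\epsilon=\Omega(P)/P$ is continuous and tends to zero, so every sufficiently large $R_J$ occurs. Since $S(P\partial)$ gains one derivative, $\chi$ and $j$ lie in $H^1$, and Eqs.~(\ref{steady}) may be differentiated.

\section{Gain and stability}

Equation (\ref{close}) does not imply that the gain is close to that of the reduced SQUID. The line returns a flux of order $1/P$ at the Josephson harmonics, but a signal modulates the Josephson phase with an amplitude of order $P$. The product of the two must be kept.

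Take a signal proportional to $e^{\epsilon qt}$, so that $q=i\omega\tau$ for a real frequency. We let $q$ range over the half-strip
\[
\Pi:\quad {\rm Re}\,q\ge0,\quad |{\rm Im}\,q|\le P/2 ,
\]
and put $\delta=(1+|q|)/P$. Write the perturbations of ${\bf u}$, $\chi$, and $j$ as $e^{\epsilon qt}$ times periodic functions ${\bf v}$, $\eta$, and $g$. With ${\cal A}=\Omega\partial-D{\bf F}({\bf u})$, the linearized equations are
\begin{equation}\label{lin}
(\epsilon q+{\cal A}){\bf v}={\bf e}\eta,\qquad g=\frac{v_\varphi-\eta}\beta,\qquad \eta=\chi_{in}+\lambda S(q+P\partial)g .
\end{equation}
Differentiation of Eqs.~(\ref{steady}) shows that $({\bf u}',\chi',j')$ solves them for $q=0$ and $\chi_{in}=0$. This solution is a shift of time. We separate it by writing
\begin{equation}\label{split}
{\bf v}=\alpha{\bf u}'+{\bf w},\qquad \eta=\alpha\chi'+\zeta,\qquad g=\alpha j'+h,\qquad \langle w_\theta\rangle=0 .
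\end{equation}
The output voltage at the signal frequency is then exactly $\nu=\epsilon q\langle v_\theta\rangle=\epsilon q\alpha$. Substitution into Eqs.~(\ref{lin}) gives, still without approximation,
\begin{equation}\label{ex1}
(\epsilon q+{\cal A}){\bf w}+\nu{\bf u}'={\bf e}\zeta,\qquad h=(w_\varphi-\zeta)/\beta,
\end{equation}
\begin{equation}\label{ex2}
\zeta=\chi_{in}+\lambda S(q+P\partial)h+\nu\,\frac\lambda\Omega\sum_{k\ne0}j_kE_k(q)e^{ik\vartheta},
\end{equation}
where
\begin{equation}\label{E}
E_k(q)=ikP\,\frac{S(ikP+q)-S(ikP)}q .
\end{equation}
On the segment from $ikP$ to $ikP+q$, we have $|p|\ge|k|P/2$. The bounds (\ref{bound}) on $S'$ and on $S$ therefore give, for $q\in\Pi$,
\begin{equation}\label{Eb}
|E_k(q)|\le3K\min(1,1/|q|).
\end{equation}
Define the echo coefficients
\begin{equation}\label{AB}
A(q)=\frac\lambda{\Omega_r}\sum_{k\ne0}a_kj_k^rE_k(q),\qquad
B(q)=\frac\lambda{\Omega_r}\sum_{k\ne0}b_kj_k^rE_k(q).
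\end{equation}
By Eq.~(\ref{Eb}) and the Cauchy--Schwarz inequality, both series converge absolutely and uniformly.

We now solve Eqs.~(\ref{ex1}) and (\ref{ex2}) for small $\delta$. By Eq.~(\ref{close}), the left-hand side of (\ref{ex1}) differs from that of (\ref{bord}) by $O(\delta)$, as an operator from $H^1\times\mathbb C$ to $L^2$. It is thus invertible. It gives $\nu$ and $h$ as bounded linear functions of $\zeta$, which obey Eq.~(\ref{ab}) up to $O(\delta)\|\zeta\|$.

On the harmonics $k\ne0$, the operator $S(q+P\partial)$ has norm at most $2K/P$. The oscillating part of Eq.~(\ref{ex2}) can therefore be solved by iteration, for given $\nu$ and $\zeta_0$:
\[
\zeta-\zeta_0=\nu\,\frac\lambda{\Omega_r}\sum_{k\ne0}j_k^rE_ke^{ik\vartheta}+O(1/P)(|\nu|+|\zeta_0|).
\]
The remainder is measured in $L^2$ and is linear in $(\nu,\zeta_0)$. Equations (\ref{close}) and (\ref{Eb}) were used to replace $j_k$ and $\Omega$ by their reduced values.

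Two scalar equations remain: the one for $\nu$, and the average of Eq.~(\ref{ex2}), $\zeta_0=\chi_{in}+\lambda S(q)\langle h\rangle$. They read
\begin{equation}\label{mat}
\left[\begin{pmatrix}1-A&-a_0\\-\lambda SB&1-\lambda b_0S\end{pmatrix}+O(\delta)\right]
\begin{pmatrix}\nu\\ \zeta_0\end{pmatrix}=\begin{pmatrix}0\\ \chi_{in}\end{pmatrix},
\end{equation}
where $S=S(q)$ and all entries are bounded and analytic in $q$. Solving for $\nu$ and restoring the units, we obtain the main result, the small-signal gain of the amplifier:
\begin{equation}\label{gain}
\frac V{V_i}=T(q)\,\frac{V_\Phi^r+\omega_0\,O(\delta)}{D(q)+O(\delta)},\qquad q=i\omega\tau,\qquad \delta=\frac{\omega+\omega_1/\pi}{\omega_J},
\end{equation}
\begin{equation}\label{D}
D(q)=\big[1-A(q)\big]\big[1-\Delta L\,J_\Phi^r\,S(q)\big]-\lambda a_0B(q)S(q).
\end{equation}
It holds uniformly in $\omega$ for small $\delta$, at any working point that meets the two assumptions of Section 4. Neither the coupling nor the Josephson nonlinearity is required to be weak. The formula of Ref.~\cite{bct} has the form obtained by setting $A=B=0$ and using $L_J$ in place of $L_r$ as the reference inductance.

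The function $D$ also decides the linear stability. A nonzero solution of Eqs.~(\ref{lin}) with $\chi_{in}=0$ and ${\rm Re}\,q\ge0$ is a growing or neutral Floquet mode. Since $q$ is defined modulo $iP$, we may take $q\in\Pi$. The line by itself has no such modes, because $1-\rho e^{-2p}\ne0$. Suppose that $|D|\ge d>0$ on the imaginary side of $\Pi$. \emph{Then, for $P$ above a threshold depending on $d$, the time shift is the only such mode if and only if $D$ has no zeros in $\Pi$.}

To prove this, fix $\delta_0$ so small that, for $\delta\le\delta_0$, Eq.~(\ref{mat}) is valid and its determinant differs from $D$ by at most $1/4$.

For $\delta\ge\delta_0$ and large $P$, the quantity $|\epsilon q|$ is bounded away from zero, and $\epsilon q+{\cal A}$ has a uniformly bounded inverse. For large ${\rm Re}\,\epsilon q$, this holds because $\partial$ is skew-adjoint and $D{\bf F}$ is bounded. On the remaining compact set, it holds because ${\cal A}$ is close to ${\cal A}_r$ and the reduced SQUID has no Floquet exponent there. Since $S(q+P\partial)$ now has norm $O(1/P)$ on all harmonics, Eqs.~(\ref{lin}) force $\eta=0$ and ${\bf v}=0$.

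For $\delta\le\delta_0$ and $q\ne0$, the substitution (\ref{split}) is invertible, so the modes correspond to the zeros of the determinant in Eq.~(\ref{mat}). At $q=0$, this determinant is nonzero and only the time shift remains. By Eqs.~(\ref{bound}) and (\ref{Eb}), there is a $Q$, independent of $P$, such that $|D-1|\le1/4$ for $|q|\ge Q$. Neither $D$ nor the determinant vanishes there. On the boundary of the half-disk $|q|\le Q$, ${\rm Re}\,q\ge0$, the two differ by $O(1/P)$, which is less than $\min(d,3/4)$ for large $P$. By Rouch\'e's theorem, they have equally many zeros inside. This completes the proof.

\section{Large bias and tapered coupling}

We next evaluate Eq.~(\ref{gain}) for small $\mu$, with $\beta$, $\lambda$, and $\kappa$ fixed, to show that both renormalizations are present. At $\mu=0$, the reduced SQUID has the stable running state $\theta=t$, $\varphi=\chi$, $j=0$. This state continues analytically in $\mu$ and remains stable. Equations (\ref{sq}) are unchanged under $(\mu,\theta,\vartheta)\to(-\mu,\theta+\pi,\vartheta+\pi)$, so the $k$th harmonic has the parity $(-1)^k$ in $\mu$. In particular, $\langle j^r\rangle$ and $b_0$ are $O(\mu^2)$. Both assumptions of Section 4 therefore hold, with $\chi_r=f+O(\mu^2)$.

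Put $\Gamma=1-\beta\kappa+i\beta$. To first order in $\mu$, only the harmonics $k=\pm1$ appear:
\begin{equation}\label{first}
\theta_1^r=\frac{i\mu\cos\chi_r}{2(i-\kappa)},\qquad j_1^r=-\frac{\mu\sin\chi_r}{2\Gamma},\qquad \varphi_1^r=\beta j_1^r .
\end{equation}
Averaging the first equation in (\ref{sq}) gives
\begin{equation}\label{avg}
\Omega_r=1-\mu\big(\cos\chi_r\,{\rm Re}\,\theta_1^r+\sin\chi_r\,{\rm Im}\,\varphi_1^r\big)+O(\mu^4),
\end{equation}
in agreement with the known dc characteristics at large bias \cite{sin,sol}. Differentiating with respect to $\chi_r$, we find
\begin{equation}\label{a0}
a_0=\frac{\mu^2(1-2\beta\kappa)\sin2\chi_r}{2(1+\kappa^2)|\Gamma|^2}+O(\mu^4).
\end{equation}

A flux $\zeta_1e^{i\vartheta}+{\rm c.c.}$ adds $\zeta_1/\Gamma$ to $\varphi_1$ at lowest order. The same averaging then gives $a_1=i\mu\sin\chi_r/(2\Gamma)+O(\mu^3)$, and $a_{-1}=a_1^*$. The sequences $a_k$ and $j_k^r$ with $|k|\ge2$ have $\ell^2$ norms $O(\mu^2)$, and the sequence $b_k$ has norm $O(\mu)$. Consequently, $B=O(\mu^2)$, and
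\begin{equation}\label{Aw}
\begin{gathered}
A=\frac{\mu^2\lambda\sin^2\chi_r}{4i}\left[\frac{E_1}{\Gamma^2}-\frac{E_{-1}}{\Gamma^{*2}}\right]+O(\mu^4),\\
D=1-\lambda b_0S-A+O(\mu^4),
\end{gathered}
\end{equation}
uniformly in $\Pi$. Since $D=1+O(\mu^2)$, the amplifier is linearly stable for small $\mu$ and large $P$.

The theory of Ref.~\cite{bct} would use Eq.~(\ref{a0}) with $\beta$ replaced by $\beta_J=\beta+\lambda$. Take $\sin2f\ne0$ and use the same input factor, $T$, in both theories. For $C_J=0$, as $P\to\infty$ and then $\mu\to0$,
\begin{equation}\label{ratio}
\frac{\mbox{actual gain}}{\mbox{gain with bare parameters}}\to\frac{1+\beta_J^2}{1+\beta^2}>1 .
\end{equation}
For example, $\beta_J=5$ and $\Delta L=0.6L_J$ give a factor of $5.2$, or about 14~dB. If $\beta<1/(2\kappa)<\beta_J$, the bare parameters give even the wrong sign of the gain.

To exhibit the echo, let the coupling be uniform. At large $|p|$, we have $\rho=\rho_\infty+O(1/|p|)$ with real $|\rho_\infty|<1$. Let $N$ now denote the function (\ref{N}) with $\rho=\rho_\infty$. Then $S-N(e^{-p})/p$ and its derivative are $O(|p|^{-2})$. Writing $E_k=ikP\int_0^1S'(ikP+tq)\,dt$, we obtain, for bounded $q$ and uniformly in $k$,
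\begin{equation}\label{Eu}
E_k(q)=\frac{N(z^ke^{-q})-N(z^k)}q+O(1/P),\qquad z=e^{-i\omega_J\tau}.
\end{equation}
The leading term is periodic in $\omega_J$ and does not decay. At the fundamental frequency, $q=i\pi$, Eq.~(\ref{Aw}) becomes
\begin{equation}\label{Ares}
A=-\frac{2i}\pi\,\mu^2\lambda(1+\rho_\infty)\sin^2\chi_r\;{\rm Im}\frac z{\Gamma^2(1-\rho_\infty z^2)}+O(\mu^4+1/P).
\end{equation}

The function $z/(1-\rho_\infty z^2)$ winds once around the origin as $z$ goes around the unit circle. We can thus choose $P_*$ at which the imaginary part in Eq.~(\ref{Ares}) is nonzero. It has opposite signs on the two sequences $P=P_*+2\pi n$ and $P=P_*+\pi+2\pi n$. The quantities $a_0$, $b_0$, $S(i\pi)$, and $T(i\pi)\ne0$ are the same on both.

Hence, for small fixed $\mu>0$, $\sin2f\ne0$, and $2\beta\kappa\ne1$, \emph{the normalized complex gain, $V/(\omega_0V_i)$, has no limit as $\omega_J/\omega_1\to\infty$.} No fixed choice of an effective loop inductance can reproduce this behavior. The effect is present even for a matched source, $\rho_\infty=0$. Near the line resonances it is enhanced by a factor of order $1/(1-|\rho_\infty|)$.

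The echo in Eq.~(\ref{Eu}) comes from the jumps of $m$, and it can be removed. We return to arbitrary $\mu$ and suppose that $m$ is tapered: it is absolutely continuous, vanishes at both ends, and has a derivative of bounded variation. Then $dm=(dm/d\xi)\,d\xi$. One integration by parts over each of the intervals $\xi<\xi'$ and $\xi>\xi'$ gains a factor $1/p$ from every exponential in Eq.~(\ref{G}). Thus $S$ and $S'$ are $O(|p|^{-2})$, so that $E_k$, $A$, and $B$ are $O(1/P)$. With the same errors as in Eq.~(\ref{gain}), the gain reduces to
\begin{equation}\label{taper}
\frac V{V_i}\simeq\frac{T(i\omega\tau)\,V_\Phi^r}{1-[L(i\omega\tau)-L_r]\,J_\Phi^r}.
\end{equation}
This is the Martinis--Clarke form for the reduced SQUID.

In this case, the stability criterion becomes static. Suppose that $1-\lambda b_0S(q)$ has no zeros on the imaginary axis. If $\lambda b_0>1$, it changes sign on the positive real axis, by Eq.~(\ref{bound}).

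If $\lambda b_0<1$, assume that it vanishes at some $q$ with ${\rm Re}\,q>0$. Put $W(\xi)=\int G(\xi,\xi')\,dm(\xi')$ at $p=q$, and let $\|\cdot\|$ be the norm in $L^2(0,1)$. Then $\sigma=\int W\,dm=\|m\|^2/(\lambda b_0)$ is real and nonzero. The function $W$ obeys Eq.~(\ref{weak}) with the right-hand side $\int\psi\,dm$. Choosing $\psi=W^*$, we get
\[
H+q^2\|W\|^2+qy|W(0)|^2=0,\qquad H=\|\partial_\xi W\|^2-\lambda b_0\,\frac{|\sigma|^2}{\|m\|^2}.
\]
Since $\sigma=-\int m\,\partial_\xi W\,d\xi$, the Cauchy--Schwarz inequality gives $H\ge0$. After division by $q$, the left-hand side has a strictly positive real part, which is a contradiction. By Section 5 and Rouch\'e's theorem, the tapered amplifier is therefore linearly stable at large $P$ exactly when
\begin{equation}\label{crit}
\Delta L\,J_\Phi^r<1 .
\end{equation}

\section{Conclusion}

A high Josephson frequency does not decouple the SQUID from the microstrip. The distributed capacitance lets screening currents flow along the whole line, and the Josephson oscillation sees the reduced inductance (\ref{Lr}). An abrupt coupling also launches waves whose echoes change the gain at the same order. Equations (\ref{gain}) and (\ref{D}) describe both effects, and Eqs.~(\ref{taper}) and (\ref{crit}) describe a design without the second one. These results replace the bare-parameter formula of Ref.~\cite{bct}.

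The derivation concerns the linear response and the Floquet stability of a symmetric, noise-free SQUID with a lumped loop and local inductive coupling. Phase diffusion should weaken the echoes once the Josephson linewidth exceeds $\omega_1$, but we have not proved this. Capacitance between turns, capacitive feedback from the output, and resonances of the washer lie outside the model. The weaker screening observed at high bias in Ref.~\cite{hil} is therefore not in conflict with our result. What Eq.~(\ref{bound}) shows is that the shunt capacitance of the line cannot by itself restore the bare SQUID in the limit of high Josephson frequency.

\end{document}
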